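\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\qL}{\mathfrak{q}}
\newcommand{\hL}{\mathfrak{h}}
\newcommand{\tL}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wX}{\widetilde X}
\newcommand{\bs}{\backslash}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rank}}
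\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Analytic torsion via the complex group]
{Analytic torsion of compact locally symmetric manifolds via the complex group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{analytic torsion, locally symmetric manifolds, heat kernel}
\subjclass{Primary: 58J52, Secondary: 53C35}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Pfaff on the analytic
torsion of a compact locally symmetric manifold along a ray of highest weights.
The heat kernel of a homogeneous vector bundle is written as an integral of the
elementary heat kernel of the complexified group. This formula yields the
exponential error term directly and, together with Weyl's character formula,
the polynomial main term. Neither infinite-dimensional representations nor the
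hypoelliptic Laplacian are used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a connected linear semisimple Lie group of noncompact
type, $K$ a maximal compact subgroup with Cartan involution $\theta$, and
$\Gamma\subset G$ a torsion free uniform lattice. Put $\wX=G/K$,
$X=\Gamma\bs\wX$, $d=\dim X$ and $\delta(\wX)=\rk_\C G-\rk_\C K$. A
finite-dimensional complex representation $\tau$ of $G$ defines a flat bundle
$E_\tau$ on $X$, which we provide with the admissible metric of \cite{MM}. If
$\zeta_p(s;\tau)$ is the zeta function of the Hodge Laplacian $\Delta_p(\tau)$
on $p$-forms with values in $E_\tau$, the Ray--Singer torsion is given by
\begin{equation}\label{deftor}
\log T_X(\tau)=\frac12\sum_{p=0}^d(-1)^p\,p\,\zeta_p'(0;\tau).
\end{equation}

The growth of $T_X(\tau)$ with $\tau$ was determined by M\"uller \cite{Mu} for
hyperbolic $3$-manifolds, and by M\"uller and Pfaff for hyperbolic manifolds
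\cite{MP1} and then for all $X$ \cite{MP2}. Bismut, Ma and Zhang \cite{BMZ}
found the leading term in a much more general setting by means of Toeplitz
operators, and Q.~Ma \cite{Ma} extended their result to a full expansion. Our
aim is a simple proof of the main theorem of \cite{MP2}.

For a highest weight $\lambda$ of $G$ and $m\in\N$, we write $\tau_\lambda(m)$
for the irreducible representation of highest weight $m\lambda$, and
$\lambda_\theta$ for the highest weight of $\tau_\lambda(1)\circ\theta$.

\begin{theo}[M\"uller--Pfaff]\label{main}
$\mathrm{(i)}$ If $d$ is even or $\delta(\wX)\neq1$, then $T_X(\tau)=1$ for
every finite-dimensional representation $\tau$ of $G$.

\noindent
$\mathrm{(ii)}$ Suppose that $\delta(\wX)=1$, so that $d$ is odd, and that
$\lambda_\theta\neq\lambda$. Then
\[
\log T_X(\tau_\lambda(m))=C_{\wX}\vol(X)\,P_\lambda(m)+O(e^{-cm}),
\qquad m\to\infty,
\]
where $c>0$, the constant $C_{\wX}\neq0$ depends only on $\wX$, and $P_\lambda$
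is a polynomial which does not depend on $\Gamma$. Moreover,
\begin{equation}\label{lead}
P_\lambda(m)=C_\lambda\, m\dim\tau_\lambda(m)+R_\lambda(m),
\end{equation}
where $C_\lambda>0$ and the polynomials $R_\lambda(m)$ and
$\dim\tau_\lambda(m)$ have the same degree.
\end{theo}

As in \cite{MP2}, part (ii) splits into two statements about the contribution
$\log T^{(2)}_X(\tau)$ of the identity element of $\Gamma$, which is the
logarithm of the $L^2$-torsion. In both we keep the hypotheses of (ii).

\begin{prop}\label{compare}
There is $c>0$ such that, as $m\to\infty$,
\[
\log T_X(\tau_\lambda(m))=\log T^{(2)}_X(\tau_\lambda(m))+O(e^{-cm}).
\]
\end{prop}

\begin{prop}\label{poly}
For all $m\in\N$ one has
$\log T^{(2)}_X(\tau_\lambda(m))=C_{\wX}\vol(X)P_\lambda(m)$, where $C_{\wX}$
has the sign $(-1)^{(d-1)/2}$ and $P_\lambda$ is a polynomial of the form
\eqref{lead}.
\end{prop}

The earlier proofs rest on one of two large theories. In \cite{MP2}, as in the
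work of Olbrich \cite{Ol} and of Bergeron and Venkatesh \cite{BV}, the
$L^2$-torsion is computed from Harish-Chandra's Plancherel theorem. This brings
in the discrete series of a Levi subgroup, relative Lie algebra cohomology and
Kostant's theorem. The error term needs a separate spectral gap estimate,
semigroup domination and a rescaling of the metric. Liu \cite{Li} reproved the
polynomial property from Bismut's formula for orbital integrals
\cite[Theorem 6.1.1]{Bi}, which comes from the hypoelliptic Laplacian.

We replace all of this by one formula, proved in section \ref{secheat}. Let
$q_t$ be the heat kernel of the symmetric space $S$ of the complex group
$G_\C$. It is an elementary function \cite{Ga}. Realize $S$ as the set of
positive Hermitian matrices in $G_\C$. Then the heat kernel of the Casimir
operator on the bundle attached to a representation $\eta$ of $K$ is
\begin{equation}\label{key}
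f_t(x)=\int_{\exp(i\kL)}q_t(x,y)\,\eta(y)\,dy,\qquad x\in\exp\pL,
\end{equation}
where $\gL=\kL\oplus\pL$ is the Cartan decomposition. Since $\exp\pL$ and
$\exp(i\kL)$ meet orthogonally in $S$, this gives a Gaussian bound for all
$t>0$, with explicit dependence on $\eta$. Proposition \ref{compare} follows in
a few lines. At $x=1$ the Weyl denominators cancel and a Gaussian integral of a
polynomial remains, which gives $P_\lambda$ for all groups at once. Cases are
distinguished only for \eqref{lead}, and only according to the Dynkin diagram.
There we also check that the degree of $R_\lambda$ is exactly as stated; the
argument in \cite{MP2} bounds it from above. The tools we quote are Kuga's
formula, Weyl's formulas, and textbook facts on symmetric spaces, the heat
equation and divided differences.

Several ingredients are not new. The passage from $G$ to $G_\C$ is
Flensted-Jensen's duality \cite{FJ1}, \cite{FJ2}. For trivial $\eta$, formula
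\eqref{key} is an instance of his reduction to the complex case; see \cite{Sh}
for a recent use of it for heat kernels. The trace of \eqref{key} at $x=1$ is
Bismut's formula for the identity element, which Shen, Song and Tang \cite{SST}
have also used in place of the Plancherel theorem. Part (i) was first proved in
\cite{BMZ}, and the cancellation behind it goes back to Moscovici and Stanton
\cite{MS}. Proposition \ref{compare} is also contained in \cite{BMZ}, as is the
form of the hypothesis given in Lemma \ref{offwall}. The Lagrange polynomials
of section \ref{secasym} occur in \cite{BV} and \cite{MP2}.

Section \ref{secprel} fixes the notation and section \ref{secheat} treats the
heat kernel. Part (i) is proved in section \ref{sector}. The $L^2$-torsion is
computed in section \ref{secl2}, and Proposition \ref{poly} is deduced in
section \ref{secasym}. Section \ref{secmain} contains the proof of Proposition
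\ref{compare} and completes that of the theorem.

\section{Preliminaries}\label{secprel}

\subsection{}
We realize $G$ as a group of real matrices, stable under transposition, with
$\theta(g)={}^tg^{-1}$. Then $\qL:=\pL\oplus i\kL$ consists of Hermitian
matrices. Let $G_\C$ and $K_\C$ be the connected matrix groups with Lie algebras
$\gL_\C$ and $\kL_\C$. Representations of $K$ extend holomorphically to $K_\C$.

The metric of $\wX$ comes from a form $B$ which is a positive multiple of the
Killing form on each simple factor of $\gL$. Its complex bilinear extension is
an inner product $\langle\cdot,\cdot\rangle$ on $\qL$. The Casimir element is
$\Omega=\sum_i Z_i^2$, where $(Z_i)$ is an orthonormal basis of $\qL$. We put
$n=\dim G$ and $|g|=\dist(K,gK)$, so that $|e^Zk|=|Z|$ for $Z\in\pL$, $k\in K$.
The Haar measure of $G$ is the product of the Riemannian measure of $\wX$ and
the probability measure of $K$.

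\subsection{}
Let $\tL$ be a Cartan subalgebra of $\kL$ and $\aL$ its centralizer in $\pL$.
Then $\hL=\tL\oplus\aL$ is a Cartan subalgebra of $\gL$ and
$\delta:=\delta(\wX)=\dim\aL$. The nonzero weights of $\tL$ on $\pL_\C$ come in
pairs, so $d\equiv\delta \pmod 2$. We regard roots and weights as vectors in
$\hL_\R=i\tL\oplus\aL$. No root vanishes on $\tL$, so we may define the positive
roots by an element of $i\tL$; the theorem does not depend on this choice. Then
$\theta$ permutes the positive roots and $\lambda_\theta=\theta\lambda$.

Let $N$ be the number of positive roots, $\rho$ their half sum, and $W$ the Weyl
group of $(\gL_\C,\hL_\C)$, with sign character $\epsilon$. For $Y\in\hL_\R$ put
\[
\varpi(Y)=\prod_{\alpha>0}\langle\alpha,Y\rangle,\qquad
D(Y)=\prod_{\alpha>0}2\sinh\frac{\langle\alpha,Y\rangle}{2}
=\sum_{w\in W}\epsilon(w)e^{\langle w\rho,Y\rangle}.
\]
The polynomial $\varpi$ is $\theta$-invariant. It is also harmonic, since it has
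the least degree among the nonzero $W$-skew polynomials. If $\tau$ is
irreducible of highest weight $\mu-\rho$, then
\begin{equation}\label{weyl}
D(Y)\tr\tau(e^Y)=\sum_{w\in W}\epsilon(w)e^{\langle w\mu,Y\rangle},\quad
\dim\tau=\frac{\varpi(\mu)}{\varpi(\rho)},\quad
\tau(\Omega)=|\mu|^2-|\rho|^2.
\end{equation}
See \cite{Kn} for these facts.

\begin{lem}\label{offwall}
If $\lambda\in\hL_\R$ is dominant and $\theta\lambda\neq\lambda$, then
$W\lambda$ does not meet $i\tL$.
\end{lem}
\begin{proof}
If $\theta w\lambda=w\lambda$, then $\theta\lambda\in W\lambda$, because
$\theta$ normalizes $W$. As $\theta\lambda$ is dominant, it equals $\lambda$.
\end{proof}

\subsection{}
The group $G_\C$ acts transitively on $S=\exp\qL$ by $x\mapsto gxg^*$, and the
stabilizer of $1$ is the compact form $U$. Give $S$ the invariant metric which
is $\langle\cdot,\cdot\rangle$ on $T_1S=\qL$. Then $S$ is a symmetric space of
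nonpositive curvature whose geodesics are the curves $s\mapsto ge^{sZ}g^*$. In
particular \cite[Ch.~I, \S13]{He1},
\begin{equation}\label{cosine}
\dist(e^Z,e^Y)\ge|Z-Y|,\qquad Z,Y\in\qL.
\end{equation}
The volume density in exponential coordinates is $j(Z)^2$, where
\[
j(Z)=\det\Big(\frac{\sinh(\ad Z/2)}{\ad Z/2}\Big|\,\gL_\C\Big)^{1/2}\ge1,
\qquad j|_{\hL_\R}=D/\varpi.
\]
On $U$-invariant functions the Laplace--Beltrami operator $L_S$, taken with the
sign of $\sum\partial_i^2$, acts as
$D^{-2}\operatorname{div}D^2\operatorname{grad}=D^{-1}(L_\hL-|\rho|^2)D$, where
$L_\hL$ is the Euclidean Laplacian of $\hL_\R$ \cite[Ch.~II, \S3]{He2}. Hence
Gangolli's function
\begin{equation}\label{gangolli}
q_t(e^Z)=(4\pi t)^{-n/2}\,j(Z)^{-1}e^{-t|\rho|^2-|Z|^2/4t}
\end{equation}
satisfies $\partial_tq_t=L_Sq_t$. Indeed, $\varpi$ is harmonic and homogeneous
of degree $N$, and $n=2N+\dim\hL$, so $t^{-n/2}\varpi(Y)e^{-|Y|^2/4t}$ solves
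the Euclidean heat equation. We write $q_t(x,y)$ for the $G_\C$-invariant kernel
with $q_t(x,1)=q_t(x)$.

The $K_\C$-orbit of $1$ is $S_K=\exp(i\kL)$. Its Riemannian measure is
$K_\C$-invariant and equals $dy=j_K(Y)^2dY$, where $j_K(Y)\le e^{C|Y|}$ is
defined like $j$, with $\kL_\C$ in place of $\gL_\C$. Let $D_K$ be the Weyl
denominator of $\kL$. By Weyl's integration formula there is $c_K>0$ such that
\begin{equation}\label{weylint}
\int_{S_K}\phi(y)\,dy=c_K\int_{i\tL}\phi(e^Y)D_K(Y)^2\,dY
\end{equation}
for integrable functions $\phi$ which are invariant under conjugation by $K$.

\section{The heat kernel of the Casimir operator}\label{secheat}

Let $(\eta,V)$ be a finite-dimensional unitary representation of $K$, and let
$b(\eta)$ be the greatest length of a weight of $\eta$. Sections of the
associated bundle on $X$ are functions $\varphi\colon\Gamma\bs G\to V$ with
$\varphi(gk)=\eta(k)^{-1}\varphi(g)$. Let $A_\eta$ be the operator $-\Omega$ on
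these sections. It differs from the Bochner Laplacian by a self-adjoint bundle
endomorphism. Define $\End V$-valued functions on $S$ and on $G$ by
\begin{equation}\label{deff}
F_t(x)=\int_{S_K}q_t(x,y)\,\eta(y)\,dy,\qquad
f^\eta_t(e^Zk)=F_t(e^Z)\,\eta(k)\quad(Z\in\pL,\ k\in K).
\end{equation}

\begin{prop}\label{heat}
$\mathrm{(a)}$ For every $\kappa>1$ there is a constant $C$, independent of
$\eta$, such that for all $t>0$ and $g\in G$
\[
\|f^\eta_t(g)\|\le C\,t^{-d/2}
\exp\Big(-\frac{|g|^2}{4t}+\big(\kappa\, b(\eta)^2+C\big)t\Big).
\]
$\mathrm{(b)}$ For all $t>0$,
\[
\Tr e^{-tA_\eta}=\int_{\Gamma\bs G}\sum_{\gamma\in\Gamma}
\tr f^\eta_t(g^{-1}\gamma g)\,dg.
\]
\end{prop}

\begin{proof}
Write $b=b(\eta)$ and $f_t=f_t^\eta$.

\emph{Step 1: the bound.} Every $Y\in i\kL$ is $K$-conjugate to an element of
$i\tL$, so $\|\eta(e^Y)\|\le e^{b|Y|}$. By \eqref{cosine} and \eqref{gangolli}
the integral defining $F_t(x)$ converges locally uniformly in $(t,x)$. Since
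$\pL$ is orthogonal to $i\kL$, the same formulas give
\begin{equation}\label{dom}
\|F_t(e^Z)\|\le(4\pi t)^{-n/2}e^{-|Z|^2/4t}
\int_{i\kL}e^{(b+C_0)|Y|-|Y|^2/4t}\,dY,\qquad Z\in\pL,
\end{equation}
with $C_0$ independent of $\eta$. Choose $1<\kappa'<\kappa$. Then
\[
(b+C_0)|Y|\le\frac{|Y|^2}{4\kappa't}+\kappa'(b+C_0)^2t
\le\frac{|Y|^2}{4\kappa't}+(\kappa b^2+C)t.
\]
The remaining Gaussian integral is a constant times $t^{(n-d)/2}$. This proves
(a).

\emph{Step 2: the heat equation.} As a locally uniform limit of solutions,
$F_t$ is a smooth solution of $\partial_tF_t=L_SF_t$. The invariance of $q_t$
and of $dy$ gives
\begin{equation}\label{equiv}
F_t(kxk^*)=\eta(k)F_t(x)\eta(k^*),\qquad k\in K_\C,\ x\in S.
\end{equation}
In particular $f_t(k_1gk_2)=\eta(k_1)f_t(g)\eta(k_2)$ for $k_1,k_2\in K$. We
claim that $\partial_tf_t=\Omega f_t$. By equivariance it is enough to show that
$\Omega f_t(x)=L_SF_t(x)$ at each point $x\in\exp\pL\subset G\cap S$.

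The submanifold $S$ of $G_\C$ is real analytic, and $T_xG_\C=T_xS\oplus iT_xS$.
So the Taylor series of $F_t$ at $x$ is the restriction to $S$ of a unique
formal holomorphic power series $\Phi$ on $G_\C$. For $Y\in\kL_\C$ let $l_Y$ and
$r_Y$ denote differentiation along $z\mapsto e^{sY}z$ and $z\mapsto ze^{sY}$. On
holomorphic series both are complex linear in $Y$. Differentiating \eqref{equiv}
gives
\[
l_Y\Phi+r_{Y^*}\Phi=\eta(Y)\Phi+\Phi\,\eta(Y^*)
\]
on $S$, and hence identically. The part of this equation which is antilinear in
$Y$ says that $r_Y\Phi=\Phi\,\eta(Y)$ for all $Y\in\kL_\C$. Thus $\Phi|_G$
agrees with $f_t$ along $\exp\pL$ and transforms in the same way under right
translation by $K$. Since $G=\exp(\pL)K$, it is the Taylor series of $f_t$ at
$x$. Now write $x=gg^*$ with $g\in G_\C$. Then
$ge^{sZ}g^*=x\exp(s\Ad(g^*)^{-1}Z)$, and $\Omega$ is $\Ad$-invariant. Therefore
\[
L_SF_t(x)=\sum_i\frac{d^2}{ds^2}\Big|_{s=0}\Phi(ge^{sZ_i}g^*)
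=\Omega\Phi(x)=\Omega f_t(x).
\]

\emph{Step 3: the initial value.} For a continuous section $\varphi$ put
\[
u(t,g)=\int_Gf_t(g^{-1}g')\varphi(g')\,dg'
=\int_\pL F_t(e^Z)\varphi(ge^Z)J(Z)\,dZ.
\]
Here $J$ is the volume density of $\wX$, so $J(0)=1$ and $J(Z)\le e^{C|Z|}$. By
(a) the integral converges locally uniformly. Since $\Omega$ is bi-invariant and
invariant under inversion, Step 2 shows that $u$ is a solution of
$(\partial_t+A_\eta)u=0$ on $(0,\infty)\times X$.

Insert the definition of $F_t$, with $y=e^Y$, and replace $(Z,Y)$ by
$(\sqrt t\,Z,\sqrt t\,Y)$. As $t\to0$,
\[
t^{-1}\dist(e^{\sqrt t\,Z},e^{\sqrt t\,Y})^2\longrightarrow|Z|^2+|Y|^2,
\]
so the integrand tends to $(4\pi)^{-n/2}e^{-(|Z|^2+|Y|^2)/4}\varphi(g)$. By the
estimate used in \eqref{dom}, it is dominated for $t\le 1$ by an integrable
function of $(Z,Y)$. Hence $u(t,\cdot)\to\varphi$ uniformly. Solutions of the
heat equation on the compact manifold $X$ are unique, so
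$u(t,\cdot)=e^{-tA_\eta}\varphi$. Thus $e^{-tA_\eta}$ has the kernel
$\sum_\gamma f_t(g^{-1}\gamma g')$. This series converges locally uniformly by
(a), because the orbits of $\Gamma$ grow at most exponentially. Integration over
the diagonal gives (b).
\end{proof}

\section{The analytic torsion}\label{sector}

Let $\tau$ be irreducible, and let $\eta_p$ be the representation
$\Lambda^p\pL^*\otimes\tau|_K$ of $K$. It is unitary for the admissible metric.
Kuga's formula \cite[(6.9)]{MM} states that
\begin{equation}\label{kuga}
\Delta_p(\tau)=A_{\eta_p}+\tau(\Omega).
\end{equation}
We introduce the notation
\[
\Theta(t,\tau)=\sum_{p=0}^d(-1)^pp\Tr e^{-t\Delta_p(\tau)},\qquad
\cM(\phi)=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty
t^{s-1}\phi(t)\,dt,
\]
where the integral is continued analytically from large $\operatorname{Re}s$.
Then \eqref{deftor} reads
\begin{equation}\label{mellin}
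\log T_X(\tau)=\tfrac12\,\cM\big(\Theta(\cdot,\tau)-\Theta(\infty,\tau)\big).
\end{equation}
The character of the virtual representation $\sum_p(-1)^pp\,\Lambda^p\pL^*$ at
$e^Y$, $Y\in\tL_\C$, is
\begin{equation}\label{xi}
\xi(Y)=\frac{d}{dz}\Big|_{z=1}\det\big(1-ze^{\ad Y}\big|\pL_\C\big)
=\frac{d}{dz}\Big|_{z=1}(1-z)^{\delta}
\det\big(1-ze^{\ad Y}\big|(\pL/\aL)_\C\big).
\end{equation}

\begin{prop}\label{vanish}
If $\delta\neq1$, then $T_X(\tau)=1$ for every finite-dimensional $\tau$.
\end{prop}
\begin{proof}
Since $\log T_X$ is additive for orthogonal sums, we may take $\tau$
irreducible. The trace $\Tr e^{-tA_\eta}$ is additive in $\eta$ and depends only
on the character of $\eta$. If $\delta\ge2$, then $\xi=0$, and \eqref{kuga}
gives $\Theta(t,\tau)=0$. If $\delta=0$, then $d$ is even. As $K$ is connected,
$\eta_p\cong\eta_{d-p}$, and so
\[
\Theta(t,\tau)=\frac d2\sum_{p=0}^d(-1)^p\Tr e^{-t\Delta_p(\tau)}.
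\]
This does not depend on $t$, because the nonzero eigenvalues in even and odd
degrees cancel. In both cases \eqref{mellin} vanishes.
\end{proof}

\section{$L^2$-torsion}\label{secl2}

From now on $\delta=1$. Let $H$ be a unit vector in $\aL$, and put
$\sigma=(-1)^{(d-1)/2}$. By \eqref{kuga} and Proposition \ref{heat}(b), the
contribution of $\gamma=1$ to $\Theta(t,\tau)$ is
\[
\Theta^{(2)}(t,\tau)=\vol(X)\,e^{-t\tau(\Omega)}
\sum_{p=0}^d(-1)^pp\tr f_t^{\eta_p}(1).
\]
For $\tau\not\cong\tau\circ\theta$ we put
$\log T^{(2)}_X(\tau)=\frac12\cM(\Theta^{(2)}(\cdot,\tau))$; the proof below
shows that this makes sense. It is the $L^2$-torsion of \cite{Lo}, \cite{Mat},
but we need only the definition just given.

For regular $\mu\in\hL_\R$ define
\begin{equation}\label{psi}
\Psi(\mu)=\sum_{h\in WH}\int_0^{|\langle\mu,h\rangle|}
\frac{\varpi\big(\mu-\langle\mu,h\rangle h+sh\big)}{\varpi(\mu)}\,ds.
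\end{equation}
This function is positively homogeneous of degree one.

\begin{prop}\label{l2}
Let $\tau$ be irreducible of highest weight $\mu-\rho$, where
$\theta\mu\neq\mu$. Then $\Theta^{(2)}(t,\tau)\to0$ as $t\to\infty$, and
\[
\log T^{(2)}_X(\tau)=C_{\wX}\vol(X)\dim(\tau)\,\Psi(\mu),
\]
where $C_{\wX}$ has the sign $\sigma$ and depends only on $\gL$ and $B$.
\end{prop}

\begin{proof}
Let $Y\in i\tL$. By \eqref{xi} we have
$\xi(Y)=-\det(1-e^{\ad Y}|(\pL/\aL)_\C)$. The determinant of $1-e^{\ad Y}$ is
$(-1)^ND(Y)^2$ on $(\gL/\hL)_\C$, and it is $(-1)^{N-(d-1)/2}D_K(Y)^2$ on
$(\kL/\tL)_\C$. Since $\gL/\hL=\kL/\tL\oplus\pL/\aL$, it follows that
\[
\xi D_K^2=-\sigma D^2.
\]
We evaluate \eqref{deff} at $x=1$ by means of \eqref{weylint}. One factor $D$
cancels against $j=D/\varpi$ in \eqref{gangolli}, and the other is absorbed by
the character formula \eqref{weyl}. The result is
\[
\Theta^{(2)}(t,\tau)=-\sigma c_K\vol(X)\frac{e^{-t|\mu|^2}}{(4\pi t)^{n/2}}
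\sum_{w\in W}\epsilon(w)\int_{i\tL}\varpi(Y)\,
e^{\langle w\mu,Y\rangle-|Y|^2/4t}\,dY.
\]
Write $w\mu=\nu_w+a_wH$ with $\nu_w\in i\tL$. By Lemma \ref{offwall}, $a_w\ne0$.
Put $r=\dim\tL$, so that $n=2N+r+1$, and put $c_0=\frac12c_K(2\pi)^{-N}$.
Replacing $Y$ by $2tY$ we get
\[
\Theta^{(2)}(t,\tau)=-\frac{\sigma c_0\vol(X)}{\sqrt{\pi t}}
\sum_{w\in W}\epsilon(w)e^{-a_w^2t}\,\Big(\frac t\pi\Big)^{r/2}
\int_{i\tL}\varpi(Y)e^{-t|Y-\nu_w|^2}dY.
\]
The normalized Gaussian integral equals $(e^{L_\tL/4t}\varpi)(\nu_w)$, where
$L_\tL$ is the Laplacian of $i\tL$. As $\varpi$ is harmonic, $L_\tL$ may be
replaced by $-\partial_H^2$. So we obtain the finite sum
\[
\Theta^{(2)}(t,\tau)=-\frac{\sigma c_0\vol(X)}{\sqrt\pi}
\sum_{w\in W}\epsilon(w)\sum_{k\ge0}
\frac{(-1)^k(\partial_H^{2k}\varpi)(\nu_w)}{4^k\,k!}\;t^{-k-1/2}e^{-a_w^2t},
\]
which decays exponentially as $t\to\infty$. For $a\neq0$,
\[
\cM\big(t^{-k-1/2}e^{-a^2t}\big)=\Gamma\big(-k-\tfrac12\big)|a|^{2k+1}
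=-2\sqrt\pi\,(-1)^k4^kk!\,\frac{|a|^{2k+1}}{(2k+1)!}.
\]
The polynomial $\varpi(\nu_w+sH)$ is even in $s$, because $\varpi$ is
$\theta$-invariant. Taylor's formula therefore gives
\begin{equation}\label{closed}
\log T_X^{(2)}(\tau)=\sigma c_0\vol(X)\sum_{w\in W}\epsilon(w)
\int_0^{|a_w|}\varpi(\nu_w+sH)\,ds.
\end{equation}
With $h=w^{-1}H$ we have $a_w=\langle\mu,h\rangle$ and
$\epsilon(w)\varpi(\nu_w+sH)=\varpi(\mu-a_wh+sh)$. So the sum in \eqref{closed}
is $|W_H|\varpi(\mu)\Psi(\mu)$, where $W_H$ is the stabilizer of $H$. By
\eqref{weyl} the assertion holds with $C_{\wX}=\sigma c_0|W_H|\varpi(\rho)$.
\end{proof}

The pair $(\gL,B)$ is determined by $\wX$ if $G$ has no compact factors. Our
arguments also allow compact factors. In that case one may take $C_{\wX}=\sigma$
and include the positive factor in $P_\lambda$.

\begin{rmk}
For hyperbolic $3$-space of curvature $-1$ one has $N=2$, $c_K=2\pi$ and
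$\varpi=x_1^2-x_2^2$. The $m$-th symmetric power of the standard representation
of $\mathrm{SL}(2,\C)$ has $\mu=(\frac m2+1,\frac m2)$. Then \eqref{closed}
equals $-\frac1{4\pi}\vol(X)(m^2+2m+\frac23)$, in agreement with \cite{Mu}.
\end{rmk}

\section{The asymptotics of the $L^2$-torsion}\label{secasym}

Let $\lambda$ be dominant with $\theta\lambda\neq\lambda$. For every real
$\varepsilon>0$ the vector $\lambda+\varepsilon\rho$ is regular, dominant and
not fixed by $\theta$. By Lemma \ref{offwall} it is orthogonal to no $h\in WH$.
In particular $\Psi$ is smooth near it.

\begin{lem}\label{grad}
As $\varepsilon\to0^+$, the gradient of $\Psi$ at $\lambda+\varepsilon\rho$
converges to a vector $v$ with $\langle v,\lambda\rangle>0$ and
$\langle v,\rho\rangle>0$.
\end{lem}

\begin{proof}
The involution $\theta$ permutes the simple roots, and its $(-1)$-eigenspace in
$\hL_\R$ is the line $\aL$. So it moves exactly two nodes of the Dynkin diagram,
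and $H$ is proportional to their difference. Components of the diagram which
contain neither node are orthogonal to $WH$. Their roots cancel in \eqref{psi},
and we discard them. By the list of Dynkin diagrams, what remains has type $A_2$
or $D_l$ with $l\ge2$, where $D_2=A_1\times A_1$ and $D_3=A_3$. The inner
product is invariant under $W$ and $\theta$, so it is a multiple of the standard
one. We may thus use standard coordinates, at the cost of a positive factor in
$\Psi$.

\emph{Type $D_l$.} Here $\varpi=\prod_{i<j}(x_i^2-x_j^2)$ and
$\rho=(l-1,\dots,1,0)$. The orbit $WH$ consists of the vectors $\pm e_k$, and
$\theta$ changes the sign of $x_l$. Put $y_k=x_k^2$. Then
\[
\Psi=2\sum_{k=1}^l\int_0^{\sqrt{y_k}}\ell_k(s^2)\,ds,\qquad
\ell_k(y)=\prod_{j\neq k}\frac{y-y_j}{y_k-y_j}.
\]
As $\Psi$ is even in $x_l$, we may assume that all coordinates of $\lambda$ are
positive. It then suffices to show that each $\partial\Psi/\partial y_i$ extends
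to a positive continuous function on $(0,\infty)^l$.

Differentiating the relations $\ell_k(y_j)=\delta_{kj}$ shows that
$\partial\ell_k/\partial y_i=-\ell_k'(y_i)\,\ell_i$, since both sides are
polynomials of degree less than $l$ with the same values at $y_1,\dots,y_l$.
Hence, with $g(y)=\int_0^{\sqrt y}\ell_i(s^2)\,ds$,
\[
\frac12\frac{\partial\Psi}{\partial y_i}
=\frac{d}{dy}\Big|_{y=y_i}\Big(g(y)-\sum_kg(y_k)\ell_k(y)\Big).
\]
The bracket is the remainder of Lagrange interpolation. In terms of divided
differences it equals $g[y_1,\dots,y_l,y]\prod_j(y-y_j)$. Therefore
$\frac12\partial\Psi/\partial y_i=g_i[y_1,\dots,y_l,y_i]$, where
\[
g_i(y)=\int_0^{\sqrt y}\prod_{j\neq i}(s^2-y_j)\,ds
=\sum_{k=0}^{l-1}(-1)^{l-1-k}\frac{b_k}{2k+1}\,y^{k+1/2}.
\]
The $b_k$ are the elementary symmetric functions of the $y_j$, $j\neq i$, and so
they are positive. The $l$-th derivative of $y^{k+1/2}$ has the sign
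$(-1)^{l-1-k}$. Thus $g_i^{(l)}>0$ on $(0,\infty)$. By the Hermite--Genocchi
formula \cite{dB}, $g_i[z_0,\dots,z_l]$ is the integral of
$g_i^{(l)}(\sum s_jz_j)$ over the standard $l$-simplex. This gives the required
extension.

\emph{Type $A_2$.} Here $x_1+x_2+x_3=0$, $\rho=(1,0,-1)$ and
$\theta x=-(x_3,x_2,x_1)$. Each of the three vectors in $WH$ points in a
direction which changes one coordinate $x_k$ and fixes the difference $d_k$ of
the other two. Along this line $\varpi=\pm\frac14d_k(9x_k^2-d_k^2)$. So $\Psi$
is a positive multiple of
\[
2\sum_{k=1}^3\int_0^{|x_k|}\frac{9s^2-d_k^2}{9x_k^2-d_k^2}\,ds
=\sum_{k=1}^3\sgn(x_k)\frac{x_k^3+2x_1x_2x_3}{\prod_{j\neq k}(x_k-x_j)}.
\]
This expression is $\theta$-invariant, so we may assume that the second
coordinate of $\lambda$ is negative. Without the signs, the last sum would be
$x_1+x_2+x_3=0$. Hence, where $a=-x_2$ and $b=-x_3$ are positive, it equals
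twice its first term, which is
\[
a+b+\frac{ab}{2a+b}+\frac{ab}{a+2b}.
\]
This function is smooth on the open quadrant, and both of its partial
derivatives are positive there. The point $\lambda$ lies in this quadrant, and
$\rho$ has the coordinates $(a,b)=(0,1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
By Proposition \ref{l2} we have to consider
\[
P_\lambda(m):=\dim\tau_\lambda(m)\cdot\Psi(m\lambda+\rho)
=\frac{(\varpi\Psi)(m\lambda+\rho)}{\varpi(\rho)}.
\]
For $h\in WH$ the affine function $m\mapsto\langle m\lambda+\rho,h\rangle$ has
no zero on $(0,\infty)$, so its sign is constant there. By \eqref{psi},
$P_\lambda$ is therefore a polynomial in $m$.

Put $u(\varepsilon)=\Psi(\lambda+\varepsilon\rho)$. By Lemma \ref{grad} and
Euler's identity for homogeneous functions, $u(\varepsilon)$ tends to
$C_\lambda:=\langle v,\lambda\rangle>0$ and $u'(\varepsilon)$ tends to
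$C_\lambda':=\langle v,\rho\rangle>0$ as $\varepsilon\to0^+$. Hence
\[
\Psi(m\lambda+\rho)=m\,u(1/m)=C_\lambda m+C'_\lambda+o(1),\qquad m\to\infty.
\]
Thus the polynomial
$R_\lambda(m)=P_\lambda(m)-C_\lambda m\dim\tau_\lambda(m)$ is asymptotic to
$C_\lambda'\dim\tau_\lambda(m)$. In particular it has the same degree as
$\dim\tau_\lambda(m)$.
\end{proof}

\section{Proof of the main results}\label{secmain}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $\tau=\tau_\lambda(m)$. Below, the constants do not depend on $m$ or $t$.
Let $\beta$ be the greatest length of the projection of an element of $W\lambda$
to $i\tL$. By Lemma \ref{offwall}, $\beta<|\lambda|$. The weights of $\tau$ lie
in the convex hull of $mW\lambda$. Hence, with \eqref{weyl},
\[
b(\eta_p)\le m\beta+C,\qquad \tau(\Omega)\ge m^2|\lambda|^2.
\]
Choose $\kappa>1$ with $\kappa\beta^2<|\lambda|^2$. By Proposition
\ref{heat}(a) there is $c_1>0$ such that, for all large $m$ and all $t>0$,
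\begin{equation}\label{gap}
e^{-t\tau(\Omega)}\|f_t^{\eta_p}(g)\|\le C\,t^{-d/2}e^{-|g|^2/4t-2c_1m^2t}.
\end{equation}

Since $\Gamma$ is uniform and torsion free, there is $r_0>0$ with
$|g^{-1}\gamma g|\ge r_0$ for all $g\in G$ and $\gamma\neq1$. Since the volume
of balls in $\wX$ grows at most exponentially, there is $M>0$ such that
$\sum_\gamma e^{-M|g^{-1}\gamma g|}$ is bounded uniformly in $g$. For
$s\ge r_0$ we have $s^2/4t\ge r_0^2/8t+Ms-2M^2t$. So \eqref{kuga}, Proposition
\ref{heat}(b) and \eqref{gap} give
\[
\big|\Theta(t,\tau)-\Theta^{(2)}(t,\tau)\big|
\le C\dim(\tau)\,t^{-d/2}\exp\Big(-\frac{r_0^2}{8t}-c_1m^2t\Big)
\]
for all large $m$ and all $t>0$. Together with Proposition \ref{l2} this shows
that $\Theta(\infty,\tau)=0$. It also shows that the Mellin transform of
$\Theta-\Theta^{(2)}$ is entire, so that by \eqref{mellin}
\[
\log T_X(\tau)-\log T_X^{(2)}(\tau)
=\frac12\int_0^\infty\big(\Theta(t,\tau)-\Theta^{(2)}(t,\tau)\big)\frac{dt}t.
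\]
Now $r_0^2/16t+c_1m^2t\ge c_2m$ with $c_2=r_0\sqrt{c_1}/2$. The right hand side
is therefore bounded in absolute value by
\[
C\dim(\tau)\,e^{-c_2m}\int_0^\infty t^{-d/2-1}e^{-r_0^2/16t}\,dt.
\]
The integral is finite and $\dim\tau$ is a polynomial in $m$. The proposition
follows, with any $c\in(0,c_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d$ is even, then so is $\delta$. Hence part (i) is Proposition
\ref{vanish}. Part (ii) is the combination of Propositions \ref{compare} and
\ref{poly}.
\end{proof}

\begin{thebibliography}{BMZ}

\bibitem[BV]{BV} N. Bergeron, A. Venkatesh, \emph{The asymptotic growth of
torsion homology for arithmetic groups}, J. Inst. Math. Jussieu \textbf{12}
(2013), 391--447.

\bibitem[Bi]{Bi} J.-M. Bismut, \emph{Hypoelliptic Laplacian and orbital
integrals}, Ann. of Math. Studies 177, Princeton University Press, 2011.

\bibitem[BMZ]{BMZ} J.-M. Bismut, X. Ma, W. Zhang, \emph{Asymptotic torsion and
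Toeplitz operators}, J. Inst. Math. Jussieu \textbf{16} (2017), 223--349.

\bibitem[dB]{dB} C. de Boor, \emph{Divided differences}, Surv. Approx. Theory
\textbf{1} (2005), 46--69.

\bibitem[FJ1]{FJ1} M. Flensted-Jensen, \emph{Spherical functions on a real
semisimple Lie group. A method of reduction to the complex case}, J. Funct.
Anal. \textbf{30} (1978), 106--146.

\bibitem[FJ2]{FJ2} M. Flensted-Jensen, \emph{Discrete series for semisimple
symmetric spaces}, Ann. of Math. \textbf{111} (1980), 253--311.

\bibitem[Ga]{Ga} R. Gangolli, \emph{Asymptotic behavior of spectra of compact
quotients of certain symmetric spaces}, Acta Math. \textbf{121} (1968),
151--192.

\bibitem[He1]{He1} S. Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem[He2]{He2} S. Helgason, \emph{Groups and geometric analysis}, Academic
Press, 1984.

\bibitem[Kn]{Kn} A. W. Knapp, \emph{Lie groups beyond an introduction}, second
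edition, Birkh\"auser, 2002.

\bibitem[Li]{Li} B. Liu, \emph{On full asymptotics of real analytic torsions
for compact locally symmetric orbifolds}, Anal. PDE \textbf{17} (2024).

\bibitem[Lo]{Lo} J. Lott, \emph{Heat kernels on covering spaces and topological
invariants}, J. Differential Geom. \textbf{35} (1992), 471--510.

\bibitem[Ma]{Ma} Q. Ma, \emph{Toeplitz operators and the full asymptotic
torsion forms}, arXiv:2301.04040.

\bibitem[Mat]{Mat} V. Mathai, \emph{$L^2$-analytic torsion}, J. Funct. Anal.
\textbf{107} (1992), 369--386.

\bibitem[MM]{MM} Y. Matsushima, S. Murakami, \emph{On vector bundle valued
harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of
Math. \textbf{78} (1963), 365--416.

\bibitem[MS]{MS} H. Moscovici, R. Stanton, \emph{R-torsion and zeta functions
for locally symmetric manifolds}, Invent. Math. \textbf{105} (1991), 185--216.

\bibitem[Mu]{Mu} W. M\"uller, \emph{The asymptotics of the Ray--Singer analytic
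torsion of hyperbolic $3$-manifolds}, arXiv:1003.5168.

\bibitem[MP1]{MP1} W. M\"uller, J. Pfaff, \emph{The asymptotics of the
Ray--Singer analytic torsion for compact hyperbolic manifolds},
arXiv:1108.2454.

\bibitem[MP2]{MP2} W. M\"uller, J. Pfaff, \emph{Analytic torsion and
$L^2$-torsion of compact locally symmetric manifolds}, J. Differential Geom.
\textbf{95} (2013), 71--119; arXiv:1204.0659.

\bibitem[Ol]{Ol} M. Olbrich, \emph{$L^2$-invariants of locally symmetric
spaces}, Doc. Math. \textbf{7} (2002), 219--237.

\bibitem[SST]{SST} S. Shen, Y. Song, X. Tang, \emph{Heat kernel, large-time
behavior, and representation theory}, arXiv:2503.00554.

\bibitem[Sh]{Sh} M. Shimada, \emph{The heat kernel on a complex semisimple Lie
group and an integral presentation of the heat kernel on its split real form},
arXiv:2603.00370.

\end{thebibliography}

\end{document}
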